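\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ga}{\Gamma}
\newcommand{\gd}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Avr}{\operatorname{Avr}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Critical exponents and mixing rates]{Critical exponents and mixing rates for representations of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucher proved that, on a hyperbolic group with a strongly hyperbolic distance, the mixing rate of a positive cyclic representation is determined by the critical exponent of one matrix coefficient. We prove an exact formula for all finitely generated acylindrically hyperbolic groups and all proper, invariant, roughly geodesic distances, word distances included. The formula has one additional term, which cannot be omitted. Above a threshold strictly smaller than the growth rate of the group this term plays no role, and the norm of the ball averages is determined up to a multiplicative constant. In that range the upper bound holds for every cyclic unitary representation, positive or not, with a constant independent of the representation. We compute the additional term for relatively hyperbolic groups, and for hyperbolic groups we obtain the exact order of the norm in the whole range.
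\end{abstract}

\maketitle

{\tiny \textbf{Key words:} critical exponent, mixing rate, acylindrically hyperbolic groups, positive definite functions, non-backtracking operators.}

\tableofcontents

\section{Introduction}

Let $\Ga$ be a finitely generated group with a left-invariant distance $d$. Write $|g|=d(e,g)$, let $B_r$ be the closed ball of radius $r$ about $e$, and let $\gd=\limsup_r\frac1r\log|B_r|$. The ball averages and the \emph{entropy}, or \emph{mixing rate}, of a unitary representation $\pi$ are
\[
\Avr_r(\pi)=\frac1{|B_r|}\sum_{g\in B_r}\pi(g),\qquad h(\pi)=-\limsup_r\frac1r\log\|\Avr_r(\pi)\|.
\]
An operator norm involves all vectors at once, and one would like to read it off from a single matrix coefficient. For quasi-regular representations of free groups this is done by the cogrowth formula of Grigorchuk and Cohen \cite{Gri,Coh}. We study the question for groups that need not be hyperbolic, such as mapping class groups, $\mathrm{Out}(F_n)$ and relatively hyperbolic groups.

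\subsection{Critical exponents of representations}

Let $[\pi,v]$ be a unitary representation with a cyclic unit vector $v$, and put $\phi(g)=\langle\pi(g)v,v\rangle$. Following Boucher \cite{Bou}, we call $[\pi,v]$ \emph{positive} if $\phi\ge0$. Its \emph{critical exponent} is
\[
\gd[\pi,v]=\limsup_r\frac1r\log\sum_{g\in B_r}|\phi(g)|\in[0,\gd].
\]
The absolute value allows us to use this definition without positivity. For $\ell^2(\Ga/H)$ with its standard vector, the exponent is the growth rate $\gd_H$ of the subgroup $H$.

Suppose that $\Ga$ is non-elementary hyperbolic, $d$ is strongly hyperbolic and $[\pi,v]$ is positive. Then \cite[Thm.~3]{Bou} states that
\begin{equation}\label{eq:boucher}
h(\pi)=\gd-\max\{\gd[\pi,v],\gd/2\}.
\end{equation}
The proof builds a representation on the Gromov boundary. For other groups, \cite[Thm.~1]{Bou} gives the inequality $h(\pi)\ge\frac12(\gd-\gd[\pi,v])$, assuming radial rapid decay.

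There are several related results. On hyperbolic groups, Coulon, Dal'Bo and Sambusetti \cite[App.~B]{CDS} bound spherical averages on $\ell^2(\Ga/H)$ in terms of $\gd_H$, and Nica \cite{Nic17,Nic24} finds their exact order in the regular representation. For strongly positively recurrent actions on hyperbolic spaces, Coulon, Dougall, Schapira and Tapie \cite{CDST} characterise when an exponent defined through operator norms equals $\gd$. For word distances on acylindrically hyperbolic groups, Choi \cite{Choi} and Ding and Yang \cite{DY} prove genericity and growth gap theorems. None of these gives a formula for $h(\pi)$ outside hyperbolic groups.

\subsection{An example: a free product}\label{subsec:example}

Formula \eqref{eq:boucher} does not extend as it stands. Let $F$ be free of rank two, let $N\ge3$, and give $P=F^N$ the word length $\max_i|p_i|$. Let $\Ga=P*\mathbb Z/2$ with the resulting word length. Take $H=F^{N-1}\times\{e\}$, $\pi=\ell^2(\Ga/H)$ and $v=\one_{\{H\}}$.

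For $z=\frac23 3^{-N}$ we have $z\sum_{p\in P}z^{|p|}\le2(2/3)^N<1$, so the growth series of $\Ga$ converges at $z$. Hence $N\log3\le\gd\le N\log3+\log\frac32$, and
\[
\gd[\pi,v]=(N-1)\log3>\gd/2 .
\]
On the other hand $\|\pi(\one_{P\cap B_n})v\|=(2\cdot3^n-1)^{N-1/2}$, so
\[
h(\pi)\le\gd-\gd[\pi,v]-\tfrac12\log3 .
\]
Thus \eqref{eq:boucher} fails, and it does so with $\gd[\pi,v]/\gd$ arbitrarily close to $1$. The cause is the subgroup $P$, which fixes a vertex of the Bass--Serre tree. We show that, in general, elements which move slowly in a hyperbolic space are the only obstruction.

\subsection{Statement of results}

Throughout, $d$ has finite balls and is roughly geodesic (Subsection \ref{subsec:paths}). This covers word distances, the distances in \eqref{eq:boucher} and, up to bounded error, those coming from proper cocompact actions on geodesic spaces. The group $\Ga$ is \emph{acylindrically hyperbolic} \cite{Osin}, and we fix a non-elementary acylindrical action on a geodesic hyperbolic space $(X,d_X)$ with basepoint $o$.

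Put $\ell(g)=d_X(o,go)$ and $\Lambda_r(c)=\{g\in B_r:\ell(g)\le cr\}$. The \emph{exponents at infinity} are
\begin{gather*}
\gd_\infty=\inf_{c>0}\limsup_r\frac1r\log|\Lambda_r(c)|,\\
\gd_\infty(\pi)=\inf_{c>0}\limsup_r\frac1r\log\|\pi(\one_{\Lambda_r(c)})\|.
\end{gather*}
Clearly $\gd_\infty(\pi)\le\gd_\infty$. Moreover $\gd_\infty<\gd$. For word distances this is a theorem of Ding and Yang \cite{DY}, and we prove it for all our distances in Proposition \ref{prop:gap}. Therefore
\[
\gd_0:=\max\{\gd/2,\gd_\infty\}<\gd .
\]

\subsubsection{Critical exponent and positive representations}

\begin{thm}\label{thm:main}
For every positive cyclic representation $[\pi,v]$,
\[
h(\pi)=-\lim_r\frac1r\log\|\Avr_r(\pi)\|=\gd-\max\{\gd[\pi,v],\ \gd/2,\ \gd_\infty(\pi)\}.
\]
If $\gd[\pi,v]>\max\{\gd/2,\gd_\infty(\pi)\}$, and in particular if $\gd[\pi,v]>\gd_0$, then
\[
\|\Avr_r(\pi)\|\asymp e^{-(\gd-\gd[\pi,v])r}\qquad(r\ge0).
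\]
\end{thm}

If $\Ga$ is hyperbolic and $X$ is a Cayley graph, then $\gd_\infty=0$ and we recover \eqref{eq:boucher}, without strong hyperbolicity. No form of rapid decay is assumed.

\subsubsection{Critical exponent and arbitrary representations}

Without positivity, the terms of a ball average can cancel. For instance, the character of $F$ sending both generators to $i$ has exponent $\gd$, but its sums over balls are $O(e^{\gd r/2})$. We therefore consider
\[
M_r(\pi)=\sup_{|f|\le\one_{B_r}}\|\pi(f)\|=\sup_{\|u\|=\|w\|=1}\ \sum_{g\in B_r}|\langle\pi(g)u,w\rangle|
\]
and $\omega(\pi)=\limsup_r\frac1r\log M_r(\pi)$. For positive representations, $M_r(\pi)=|B_r|\,\|\Avr_r(\pi)\|$ by Lemma \ref{lem:pos}.

\begin{thm}\label{thm:all}
For every $s_0>\gd_0$ there is a constant $C$ such that every cyclic unitary representation $[\pi,v]$ satisfies
\[
M_r(\pi)\le C\,e^{\max\{s_0,\gd[\pi,v]\}\,r}\qquad(r\ge0).
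\]
Consequently $\max\{\omega(\pi),\gd_0\}=\max\{\gd[\pi,v],\gd_0\}$.
\end{thm}

Thus $\max\{\gd[\pi,v],\gd_0\}$ is independent of $v$ and monotone under weak containment. For quasi-regular representations the theorem gives $|aHb\cap B_r|\le Ce^{\max\{s_0,\gd_H\}r}$, with one constant for all subgroups $H$ and all $a,b\in\Ga$.

\subsubsection{Relatively hyperbolic and hyperbolic groups}

For a subgroup $P$, put $\omega(\pi;P)=\limsup_r\frac1r\log\|\pi(\one_{P\cap B_r})\|$.

\begin{cor}\label{cor:rel}
Let $\Ga$ be non-elementary relatively hyperbolic, with peripheral subgroups $P_1,\dots,P_k$. For every positive cyclic representation,
\[
h(\pi)=\gd-\max\{\gd[\pi,v],\ \gd/2,\ \omega(\pi;P_1),\dots,\omega(\pi;P_k)\}.
\]
In particular \eqref{eq:boucher} holds when all $\gd_{P_i}\le\gd/2$, for example when the $P_i$ are virtually nilpotent.
\end{cor}

\begin{thm}\label{thm:hyp}
Let $(\Ga,d)$ be non-elementary Gromov hyperbolic. There is $C$ such that, for every positive cyclic representation and every $r\ge0$, with $s=\max\{\gd[\pi,v],\gd/2\}$,
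\[
C^{-1}\le\frac{\|\Avr_r(\pi)\|}{e^{-(\gd-s)r}\min\{1+r,(2s-\gd)^{-1}\}}\le C .
\]
The upper bound holds for every cyclic representation, with $M_r(\pi)/|B_r|$ in place of $\|\Avr_r(\pi)\|$.
\end{thm}

\begin{rem}
The threshold $\gd_0$ cannot be lowered in general. If the $P_i$ are amenable, the regular representation has critical exponent $0$ and $\omega=\gd_0$, by Corollary \ref{cor:rel} and its proof. Some hypothesis on $\Ga$ is also needed: on an amenable group of exponential growth, the regular representation has $\omega=\gd$.

One case is not settled here. If $\Ga$ is not hyperbolic and the maximum in Theorem \ref{thm:main} is attained at $\gd/2$ or $\gd_\infty(\pi)$, we determine the exponential rate and prove a lower bound (Lemma \ref{lem:lower}), but not the exact order.
\end{rem}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:geom} compares rough geodesics of $\Ga$ with their images in $X$. The results above are proved in Section \ref{sec:spec}.

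The main step is Proposition \ref{prop:main}, which uses no boundary theory. Most of the norm of a ball is carried by elements that escape linearly in $X$ from both ends. Products of such elements without cancellation have controlled multiplicity, so they are governed by $\gd[\pi,v]$. Products with cancellation are controlled only in operator norm. Appendix \ref{app} combines these two kinds of information, by means of an identity of Ihara--Bass type and the maximum principle.

\subsection{Notations and symbols}

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. For an integer $n\ge0$, let $S_n=\{g:n-1<|g|\le n\}$. For finitely supported $f$, put $\pi(f)=\sum_gf(g)\pi(g)$ and $f^*(g)=\overline{f(g^{-1})}$. We abbreviate $M_r(\pi)$ to $M_r$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rough geodesics and acylindricity}\label{subsec:paths}

A \emph{path of length $n$} is a sequence $(g_0,\dots,g_n)$ in $\Ga$ with $|d(g_i,g_j)-|i-j||\le\rho$ for all $i,j$. That $d$ is roughly geodesic means that the integer $\rho\ge1$ can be fixed so that each $g\in S_n$ is the endpoint of a path of length $n$ from $e$. Subpaths, reversals and left translates of paths are paths. Cutting a path at time $j+\rho$, or at its end if it is shorter, gives
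\begin{equation}\label{eq:cut}
B_{n+j}\subset B_{j+2\rho}B_n\qquad(n,j\in\mathbb N).
\end{equation}

We rescale $X$ so that $\ell\le1$ on $B_{\rho+1}$; the exponents at infinity do not change. Each step of a path then moves by at most $1$ in $X$, and $\ell(g)\le|g|+1$.

Gromov products $(x|y)_w$ are computed in $X$. A group element $g$ stands for the point $go$, and $(x|y)=(x|y)_o$. Fix $\Delta\ge1$ such that
\begin{equation}\label{eq:hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\Delta
\end{equation}
for all points of $X$. We use two standard consequences:
\begin{gather}
d_X(w,[x,y])\le(x|y)_w+2\Delta,\label{eq:near}\\
(y_0|y_k)\ge\min_{i<k}(y_i|y_{i+1})-\Delta\lceil\log_2k\rceil.\label{eq:chain}
\end{gather}

\emph{Acylindricity} means that for each $\e>0$ there are $R$ and $N$ such that at most $N$ elements of $\Ga$ move two given points at distance $\ge R$ by at most $\e$ each. A non-elementary acylindrical action has infinitely many loxodromic elements with pairwise disjoint fixed sets in $\partial X$ \cite[Thm.~1.1]{Osin}. In particular $\gd>0$.

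\begin{lem}\label{lem:concat}
If $(g^{-1}|h)\le K$, $(h^{-1}|y)\le K+\Delta$ and $\ell(h)>2K+2\Delta$, then $(g^{-1}|hy)\le K+\Delta$.
\end{lem}

\begin{proof}
We have $(h|hy)=\ell(h)-(h^{-1}|y)>K+\Delta$, while \eqref{eq:hyp} gives $K\ge\min\{(g^{-1}|hy),(hy|h)\}-\Delta$.
\end{proof}

\subsection{Matrix coefficients and positivity}

Let $[\pi,v]$ be cyclic. The subspace $\cD=\pi(\mathbb C[\Ga])v$ is dense. For $u=\pi(a)v\in\cD$ we have $\langle\pi(g)u,u\rangle=\sum_{x,y}a(x)\overline{a(y)}\phi(y^{-1}gx)$, and so
\begin{equation}\label{eq:dense}
\limsup_r\frac1r\log\sum_{g\in B_r}|\langle\pi(g)u,u\rangle|\le\gd[\pi,v].
\end{equation}
As in \cite{CHH}, the spectral theorem gives
\begin{equation}\label{eq:chh}
\|\pi(f)\|=\sup_{u\in\cD}\lim_k\langle\pi(f^**f)^ku,u\rangle^{1/2k}.
\end{equation}

\begin{lem}\label{lem:pos}
Every cyclic representation satisfies
\[
\omega(\pi)\ge\max\{\gd[\pi,v],\gd/2\},\qquad M_{n+j}\le|B_{j+2\rho}|\,M_n.
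\]
If it is positive, then $|f|\le f'$ implies $\|\pi(f)\|\le\|\pi(f')\|$. In that case $\omega(\pi)$ is a limit, and $M_n\ge e^{\omega(\pi)n}/|B_{4\rho}|$.
\end{lem}

\begin{proof}
Clearly $M_r\ge\sum_{B_r}|\phi|$. Averaging $\|\sum_{B_r}\pm\pi(g)v\|^2$ over all signs gives $M_r\ge|B_r|^{1/2}$. The bound on $M_{n+j}$ follows from \eqref{eq:cut}.

If $\phi\ge0$, the scalar product in \eqref{eq:chh}, with $u=\pi(a)v$, can only increase when $f,a$ are replaced by $f',|a|$. This proves monotonicity. Now \eqref{eq:cut} gives $M_{n+j}\le M_{j+2\rho}M_n\le|B_{4\rho}|M_jM_n$, and Fekete's lemma applies.
\end{proof}

For the trivial representation, this says that $\gd$ is a limit and that $|B_n|\ge e^{\gd n}/|B_{4\rho}|$.

\section{Paths and their images in the hyperbolic space}\label{sec:geom}

\subsection{Crossings and shadows}

Given a geodesic $[p,q]\subset X$, put $\tau(x)=(x|q)_p$. This function is $1$-Lipschitz. A path $(x_0,\dots,x_m)$ \emph{crosses} $[a,b]\subset[0,d_X(p,q)]$ if $\tau(x_0)\le a$ and $\tau(x_m)\ge b$. The next lemma is a form of the superlinear divergence found by Sisto \cite{Sis}, which also underlies \cite{Choi,DY}.

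\begin{lem}\label{lem:cross}
For every $\kappa\ge1$ there is $D$ with the following property. If $b-a\ge D$ and two paths of length at most $\kappa(b-a)$ cross $[a,b]$, then they contain points at $d$-distance at most $D$.
\end{lem}

\begin{proof}
Let $z_t$ be the point of $[p,q]$ at distance $t$ from $p$. Suppose that $\tau(x)\le t\le\tau(x')$ and $\tau(x')>\tau(x)+\Delta$. By \eqref{eq:hyp},
\[
(x|z_t)_p\ge\tau(x)-\Delta,\qquad(x'|z_t)_p\ge t-\Delta,\qquad(x|x')_p\le\tau(x)+\Delta.
\]
Hence $(x|x')_{z_t}=t-(x|z_t)_p-(x'|z_t)_p+(x|x')_p\le3\Delta$. By \eqref{eq:near}, $z_t$ lies within $5\Delta$ of $[x,x']$.

Fix $r>10\Delta+3$ so large that acylindricity, with $\e=20\Delta+4$, applies to points at distance at least $r-10\Delta-3$. We take $D\ge r$. Put $k=\lfloor(b-a)/r\rfloor$ and $t_j=a+jr$ for $0\le j\le k$. Along either path, consider the first point at which $\tau\ge t_j$; there $\tau\le t_j+1$. The path has length at most $2\kappa kr$, so fewer than $k/2$ of the gaps between these points exceed $4\kappa r$ steps. Hence, for some $j$, the gap from $t_j$ to $t_{j+1}$ has at most $4\kappa r$ steps on both paths. Call its endpoints $x,x'$ on the first path and $y,y'$ on the second.

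Choose a geodesic $[o,uo]$ for each $u\in B_{4\kappa r+\rho}$, and let $Z$ be a finite $1$-dense subset of their union. By the first paragraph, the points $z_{t_j+1}$ and $z_{t_{j+1}}$ lie within $5\Delta+1$ of both $xZ$ and $yZ$. So $x^{-1}y$ sends two points of $Z$, at distance at least $r-10\Delta-3$, to within $10\Delta+2$ of two points of $Z$. By acylindricity, finitely many elements do this for each choice of the four points. Thus $x^{-1}y$ belongs to a finite set depending only on $\kappa$.
\end{proof}

\begin{lem}\label{lem:shadow}
Given $\kappa\ge1$ and $\e>0$, the following holds for all large $R$ and all $m\le\kappa R$. Every path $(g_0,\dots,g_m)$ from $e$ with $\ell(g_m)\ge R$ has an index $i\in[R/2,m]$ such that
\[
d(g_i,h_i)\le\e R
\]
for every path $(h_0,\dots,h_m)$ from $e$ with $(g_m|h_m)\ge R$.
\end{lem}

\begin{proof}
Use $[p,q]=[o,g_mo]$, and cut $[R/2,R]$ into $k=\lceil4\kappa/\e\rceil$ equal intervals. For one of them, say $[a,b]$, the first times $i$ and $i'$ at which $\tau(g_i)\ge a$ and $\tau(g_{i'})\ge b$ satisfy $i'-i\le m/k$. Note that $i\ge\ell(g_i)\ge R/2$.

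Both $(g_i,\dots,g_{i'})$ and $(h_0,\dots,h_m)$ cross $[a+1,b]$, which has length at least $R/4k$ for large $R$. Lemma \ref{lem:cross} gives $d(g_j,h_{j'})\le D$ with $i\le j\le i'$, where $D$ is independent of $R$. Comparing distances to $e$ gives $|j-j'|\le D+2\rho$. Therefore $d(g_i,h_i)\le2m/k+2D+4\rho$, which is at most $\e R$ for large $R$.
\end{proof}

\subsection{Good paths}

In this subsection we fix $0<c\le1$ and $L\ge1$.

\begin{defn}
A path $(g_0,\dots,g_n)$ is \emph{escaping} if $\ell(g_0^{-1}g_j)>cj$ for $L\le j\le n$. It is \emph{good} if both it and its reversal are escaping.
\end{defn}

\begin{lem}\label{lem:escape}
There is $m_0\ge L$ such that every escaping path satisfies $(g_m|g_n)_{g_0}\ge cm/2$ for $m_0\le m\le n$.
\end{lem}

\begin{proof}
Assume $g_0=e$ and $m<n$, the case $m=n$ being clear. For $j\ge L$ we have $(g_j|g_{j+1})\ge cj-1$. Put $n_k=\min\{2^km,n\}$. If $n_k<n$, then \eqref{eq:chain} gives
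\[
(g_{n_k}|g_{n_{k+1}})\ge c2^km-1-\Delta(k+1+\log_2m).
\]
Applying \eqref{eq:hyp} successively at $g_{n_1},g_{n_2},\dots$ gives
\[
(g_m|g_n)\ge\min_{k\ge0}\big(c2^km-1-\Delta(2k+2+\log_2m)\big).
\]
This is at least $cm/2$ for large $m$.
\end{proof}

The next lemma lets us recover a factor from a product.

\begin{lem}\label{lem:decode}
For every $K$ there is $D'$, independent of $n$, with the following property. Let $g,g'$ be endpoints of good paths of length $n$ from $e$. If $(e|y)_g\le K$ and $(e|y)_{g'}\le K$ for some $y\in\Ga$, then $d(g,g')\le D'$.
\end{lem}

\begin{proof}
Assume $\ell(g)\le\ell(g')$. Both $(g|y)$ and $(g'|y)$ are at least $\ell(g)-K$. So \eqref{eq:hyp} gives $(e|g')_g=\ell(g)-(g|g')\le K+\Delta$.

Let $N=d(g,g')\le2n+2\rho$, and suppose that $N$ is large. Put $m=\lceil N/8\rceil$ and $m'=\min\{n,\lceil4N/c\rceil\}$. Let $(x_j)$ and $(y_j)$ be the reversed paths, starting at $g$ and $g'$, and use $[p,q]=[go,o]$. Then $\tau(x_0)=0$ and $\tau(y_0)\le K+\Delta$. By Lemma \ref{lem:escape}, $\tau(x_m)\ge cm/2$. Also $\tau(y_{m'})\ge cm/2$. Indeed, if $m'=n$ then $\tau(y_{m'})=\ell(g)\ge\tau(x_m)$, and otherwise
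\[
\tau(y_{m'})\ge(y_{m'}|e)_{g'}-d_X(go,g'o)\ge2N-(N+1).
\]

Thus $(x_0,\dots,x_m)$ and $(y_0,\dots,y_{m'})$ cross $[K+\Delta,cm/2]$. This interval has length at least $cN/32$, and both paths have length at most $5N/c$. Lemma \ref{lem:cross} with $\kappa=160/c^2$ gives $d(x_i,y_{i'})\le D$ for some $i\le m$. Comparing distances to $e$ gives $|i-i'|\le D+2\rho$. Hence $N\le2m+2D+4\rho$, which bounds $N$.
\end{proof}

\subsection{The exponent at infinity}

For word distances the following is due to Ding and Yang \cite{DY}. The first step of our proof is the familiar extension argument with linear multiplicity; compare \cite{Sch}.

\begin{prop}\label{prop:gap}
We have $\gd_\infty<\gd$.
\end{prop}

\begin{proof}
\emph{Step 1: extension.} Take three loxodromic elements $f_1,f_2,f_3$ with disjoint fixed sets. There is $K$ such that $(f_i^{\pm N}|f_j^{\pm N})\le K-\Delta$ for $i\ne j$ and all $N$. Fix a large $N$.

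Given $g,h\in\Ga$, by \eqref{eq:hyp} at most one $i$ has $(g^{-1}|f_i^N)>K$, and at most one has $(f_i^{-N}|h)>K$. Let $f=f_i^N$ for a remaining index, and put $x=gfh$. By Lemma \ref{lem:concat} and \eqref{eq:near}, both $go$ and $gfo$ lie within $K+3\Delta+1$ of integer points of a geodesic $[o,xo]$. Given $x$, there are $O(1+\ell(x))$ choices for $f$ and these two points. As $N$ is large and $K$ does not depend on it, acylindricity leaves boundedly many $g$ for each choice. So $(g,h)\mapsto x$ has fibres of size $O(1+\ell(x))$.

\emph{Step 2: a weighted Poincar\'e series.} For $\gd<s\le\gd+1$ and $0<t\le1$, let $Z_s(t)=\sum_ge^{-s|g|-t\ell(g)}$. By Step 1,
\[
Z_s(t)^2\le C\sum_x(1+\ell(x))e^{-s|x|-t\ell(x)}\le\frac{2C}t\,Z_s(t/2),
\]
with $C$ independent of $s$ and $t$. So $Y(t)=tZ_s(t)/4C$ satisfies $Y(t)^2\le Y(t/2)$. Since $Y$ is bounded for fixed $s$, this forces $Y\le1$.

Let $W_m$ be the set of endpoints of paths of length $m$ from $e$. Letting $s\downarrow\gd$, we find $C'$ such that
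\begin{equation}\label{eq:weighted}
\sum_{m\ge0}e^{-\gd m}\sum_{w\in W_m}e^{-t\ell(w)}\le C'/t\qquad(0<t\le1).
\end{equation}

\emph{Step 3: iteration.} Fix an integer $\kappa\ge4e^3C'$. Let $R$ be a large integer and put $t=1/R$. By \eqref{eq:weighted}, some $m\in[\kappa R,2\kappa R]$ satisfies $\sum_{W_m}e^{-t\ell(w)}\le\frac14e^{\gd m-3}$.

For $x\in\Ga$, let $E=\{w\in W_m:(x^{-1}|w)>R+\Delta\}$. Any two elements of $E$ have Gromov product at least $R$. By Lemma \ref{lem:shadow} with $\e=1/4$, the set $E$ lies in a ball of radius $m-R/4+\rho$. Hence $|E|=o(e^{\gd m})$ as $R\to\infty$, uniformly in $x$. Since $\ell(xw)-\ell(x)=\ell(w)-2(x^{-1}|w)\ge-m$, for large $R$ we get
\[
\sum_{w\in W_m}e^{-t(\ell(xw)-\ell(x))}\le e^3\sum_{w\in W_m}e^{-t\ell(w)}+e^{2\kappa}|E|\le\tfrac12e^{\gd m}.
\]
By induction, $\sum_{W_{km}}e^{-t\ell(w)}\le(e^{\gd m}/2)^k$. We may assume $e^{\gd m}>2$. As $B_n\subset\bigcup_{k\le n/m}W_{km}B_{m+\rho}$, it follows that
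\[
|\Lambda_n(c)|\le e^{tcn}\sum_{g\in B_n}e^{-t\ell(g)}=O\big(e^{(tc+\gd-(\log2)/m)n}\big).
\]
Let $c\to0$.
\end{proof}

\section{Spectral bounds}\label{sec:spec}

\subsection{The main estimate}

\begin{prop}\label{prop:main}
Let $0<c\le1$ and $s_0>\gd/2$, and let $\beta_j\ge0$ satisfy $\sum_j\beta_je^{-s_0j}<\infty$. There is $C$ with the following property. Let $[\pi,v]$ be cyclic, and assume one of the following:
\begin{enumerate}
\item $|\Lambda_{j+\rho}(c)|\le\beta_j$ for all $j$;
\item $[\pi,v]$ is positive and $\|\pi(\one_{\Lambda_{j+\rho}(c)})\|\le\beta_j$ for all $j$.
\end{enumerate}
Then $M_n\le Ce^{sn}$ for all $n\in\mathbb N$, where $s=\max\{s_0,\gd[\pi,v]\}$.
\end{prop}

\begin{proof}
We first fix constants, none of which depends on $\pi$. Put $c_1=|B_{3\rho}|$, so that $M_{k+\rho}\le c_1M_k$, and put $\theta=(1-e^{-s_0})/2$. Choose $L\ge1$ with
\[
2c_1\sum_{j\ge L}\beta_je^{-s_0j}\le\theta.
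\]
Good paths are defined using $c$ and $L$. Choose $\e>0$ with $(1+2\e)\gd<2s_0$. Then
\[
\eta(R)=\sum_{j\ge R/2}2j\,|B_{j+\rho}|\,|B_{2\e j}|\,e^{-2s_0j}
\]
tends to $0$ as $R\to\infty$. Put $K=R+2\Delta$ and $m=\lceil2K/c\rceil$. Fix $R\ge2\Delta$ so large that $m\ge m_0$, that Lemma \ref{lem:shadow} applies with $\kappa=5/c$ and this $\e$, and that
\begin{equation}\label{eq:eta}
4c_1^2\theta^{-2}\eta(R)\le1/100.
\end{equation}

It suffices to bound $M_ne^{-sn}$ when it is the largest of the numbers $M_je^{-sj}$ with $j\le n$. In that case
\begin{equation}\label{eq:record}
M_{n-j}\le e^{-s_0j}M_n\qquad(0\le j\le n).
\end{equation}
Since $M_n\le|B_{2m}|$ for $n<2m$, we may also assume $n\ge2m$.

\emph{Step 1: good elements carry the norm.} Choose a path of length $n$ from $e$ to each $g\in S_n$. Let $A$ be the set of $g$ whose chosen path is good. Each element of $S_n\setminus A$ lies in
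\[
\Lambda_{j+\rho}(c)B_{n-j+\rho}\quad\text{or}\quad B_{n-j+\rho}\Lambda_{j+\rho}(c)
\]
for some $L\le j\le n$. If $|f|\le1$ is supported in one of these sets, then $\|\pi(f)\|\le\beta_jM_{n-j+\rho}$. In case (1) this follows by splitting the support according to the factor in $\Lambda_{j+\rho}(c)$. In case (2) it follows from monotonicity.

By \eqref{eq:record} and the choice of $L$, the set $S_n\setminus A$ contributes at most $\theta M_n$ to $M_n$. The ball $B_{n-1}$ contributes at most $e^{-s_0}M_n=(1-2\theta)M_n$. So some $f$ with $|f|\le\one_A$ has $\|\pi(f)\|\ge\theta M_n$. After replacing $f$ by $if$ if necessary,
\begin{equation}\label{eq:T}
T=\pi(f)+\pi(f)^*\quad\text{satisfies}\quad\|T\|\ge\theta M_n .
\end{equation}

\emph{Step 2: an alphabet with a cancellation relation.} For each $g\in A$, introduce two distinct letters. The first is the chosen path $a=(a_0,\dots,a_n)$ to $g$. The second is $\bar a$, where $\bar a_j=g^{-1}a_{n-j}$; set $\bar{\bar a}=a$. Put $U_a=f(g)\pi(g)$ and $U_{\bar a}=U_a^*$. Every letter is a good path from $e$, every group element is the endpoint of at most two letters, and $T=\sum_aU_a$.

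Each letter $a$ has $\ell(a_m)\ge R$. Let $i(a)\in[R/2,m]$ be the index that Lemma \ref{lem:shadow} gives for $(a_0,\dots,a_m)$. Define
\[
a\to b\iff d(\bar a_j,b_j)\le\e R\ \text{ for }j=\max\{i(\bar a),i(b)\}.
\]
Then $a\to b$ if and only if $\bar b\to\bar a$.

Suppose that $(a_n^{-1}|b_n)\ge K$. By Lemma \ref{lem:escape}, $(\bar a_m|\bar a_n)\ge K$ and $(b_m|b_n)\ge K$. Hence $(\bar a_m|b_m)\ge R$, and Lemma \ref{lem:shadow} gives $a\to b$. Therefore
\begin{equation}\label{eq:nocancel}
a\not\to b\ \Longrightarrow\ (a_n^{-1}|b_n)<K.
\end{equation}

Let $\sC_k$ be the sum of the products $U_{a^1}\cdots U_{a^k}$ over words with $a^l\to a^{l+1}$ for all $l$. Let $\sN_k$ be the same sum over words with $a^l\not\to a^{l+1}$ for all $l$.

\emph{Step 3: the operators $\sC_k$ are small.} Define the \emph{type} of a pair $a\to b$ to be $(i(\bar a),i(b),\bar a_j,b_j)$, and call $j=\max\{i(\bar a),i(b)\}$ its \emph{depth}. The pairs of a given type form a product set. Since $\e R\le2\e j$, there are at most $2j|B_{j+\rho}||B_{2\e j}|$ types of depth $j$.

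Fix the types of the $k-1$ junctions in $\sC_k$, with depths $j_1,\dots,j_{k-1}$, and put $j_0=j_k=0$. The corresponding part of $\sC_k$ is a product of $k$ sums. The $l$-th sum runs over a set of letters $a$ for which $p=a_{j_{l-1}}$ and $q=\bar a_{j_l}$ are fixed. Their endpoints lie in $pB_{n-j_{l-1}-j_l+\rho}\,q^{-1}$. By \eqref{eq:record}, this sum has norm at most
\[
2M_{n-j_{l-1}-j_l+\rho}\le2c_1e^{-s_0(j_{l-1}+j_l)}M_n.
\]
Summing over types gives $\|\sC_k\|\le(2c_1M_n)^k\eta(R)^{k-1}$. By \eqref{eq:T} and \eqref{eq:eta},
\[
\|\sC_k\|\le100^{1-k}\|T\|^k\qquad(k\ge2).
\]
Lemma \ref{lem:nb} now provides $u\in\cD$ with
\begin{equation}\label{eq:big}
\limsup_k|\langle\sN_ku,u\rangle|^{1/k}\ge\|T\|/2 .
\end{equation}

\emph{Step 4: the operators $\sN_k$ have small multiplicities.} Consider a word occurring in $\sN_k$, and let $g_1,\dots,g_k\in S_n$ be the endpoints of its letters. We have $\ell(g_l)>cn\ge2K+2\Delta$. By \eqref{eq:nocancel}, Lemma \ref{lem:concat} and downward induction on $l$,
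\[
(e|g_l\cdots g_k)_{g_l}=(g_l^{-1}|g_{l+1}\cdots g_k)\le K+\Delta .
\]
Let $D'$ be given by Lemma \ref{lem:decode} for $K+\Delta$, and put $Q=2|B_{D'}|$. Given the product $g_1\cdots g_k$, there are at most $Q$ choices for the first letter, then at most $Q$ for the second, and so on. Hence $\sN_k=\pi(\nu_k)$ with $|\nu_k|\le Q^k\one_{B_{nk}}$. By \eqref{eq:dense}, the left side of \eqref{eq:big} is at most $Qe^{\gd[\pi,v]n}$. Together with \eqref{eq:T}, this gives $M_n\le2Q\theta^{-1}e^{sn}$.
\end{proof}

\subsection{Mixing rates}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose $c\le1$ with $\limsup_r\frac1r\log|\Lambda_r(c)|<s_0$. Apply case (1) of Proposition \ref{prop:main} with $\beta_j=|\Lambda_{j+\rho}(c)|$, and round $r$ up to an integer. The last assertion follows by letting $s_0\downarrow\gd_0$, since $\omega(\pi)\ge\gd[\pi,v]$.
\end{proof}

Since $\gd_0<\gd$, we can apply this to the trivial representation with $s_0=\gd$. With Lemma \ref{lem:pos}, it gives the normalisation
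\begin{equation}\label{eq:vol}
|B_r|\asymp e^{\gd r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pos}, $M_r=\|\pi(\one_{B_r})\|$, the limit exists, $h(\pi)=\gd-\omega(\pi)$, and
\[
\omega(\pi)\ge\max\{\gd[\pi,v],\gd/2,\gd_\infty(\pi)\}.
\]
Let $s_0>\max\{\gd/2,\gd_\infty(\pi)\}$. For small $c$, case (2) of Proposition \ref{prop:main} applies with $\beta_j=\|\pi(\one_{\Lambda_{j+\rho}(c)})\|$. It gives $\omega(\pi)\le\max\{s_0,\gd[\pi,v]\}$, and the formula follows.

If $\gd[\pi,v]>\max\{\gd/2,\gd_\infty(\pi)\}$, take $s_0=\gd[\pi,v]$. Proposition \ref{prop:main} and Lemma \ref{lem:pos} then give $M_r\asymp e^{\gd[\pi,v]r}$. Divide by \eqref{eq:vol}.
\end{proof}

\subsection{Relatively hyperbolic groups}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Let $Y$ be the union of the $P_i$ and a finite symmetric generating set. The Cayley graph $X$ of $(\Ga,Y)$ is hyperbolic, and the action on it is acylindrical \cite[Prop.~5.2]{Osin}. Here we let $\ell$ be the word length with respect to $Y$. By Theorem \ref{thm:main}, it suffices to prove that $\gd_\infty(\pi)=\max_i\omega(\pi;P_i)$. The inequality $\ge$ holds because $P_i\cap B_r\subset\Lambda_r(c)$ for $r\ge1/c$.

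For the converse we use \cite[Lem.~8.8]{Hru}: every vertex of a geodesic of $X$ is within bounded word distance of any word quasi-geodesic with the same endpoints, the bound depending only on the quasi-geodesic constants. Our paths are uniform word quasi-geodesics. So there is $K$ such that $|y|+|y^{-1}g|\le|g|+K$ for each vertex $y$ of a geodesic of $X$ from $e$ to $g$. By induction, $g=y_1\cdots y_l$ with $l=\ell(g)$, $y_j\in Y$ and $\sum_j|y_j|\le|g|+Kl$.

Let $s>\max_i\omega(\pi;P_i)$ and $F_N=e^{-s|\cdot|}\one_{Y\cap B_N}$. Summing over the sets $S_j$ shows that $W=\sup_N\|\pi(F_N)\|$ is finite, and $W\ge1$. For $N$ large in terms of $n$,
\[
\one_{\Lambda_n(c)}\le e^{sn(1+Kc)}\sum_{0\le l\le cn}F_N^{*l}.
\]
By monotonicity, $\gd_\infty(\pi)\le s+c(sK+\log W)$. Let $c\to0$.
\end{proof}

\subsection{Hyperbolic groups}

Put
\[
k_s(g)=e^{-s|g|},\qquad\Xi_s(n)=e^{sn}\sum_{j=0}^ne^{-(2s-\gd)j}.
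\]
Uniformly for $s\in[\gd/2,\gd]$ we have $\Xi_s(n)\asymp e^{sn}\min\{1+n,(2s-\gd)^{-1}\}$. The following lower bound uses neither hyperbolicity nor the space $X$.

\begin{lem}\label{lem:lower}
There is $c_2>0$ such that $M_n\ge c_2\,\Xi_{\omega(\pi)}(n)$ for every positive cyclic representation and every $n$.
\end{lem}

\begin{proof}
Write $\omega=\omega(\pi)\in[\gd/2,\gd]$ and let $\gd/4\le t<\omega$. Since $M_n\ge1$, we may assume $n\ge\rho$. Let $|x|\ge n$, and let $(x_i)$ be a path of length $\lceil|x|\rceil$ from $e$ to $x$. For $\rho\le j\le n$, the set $E_j=x_{n-j}B_{j-\rho}$ lies in $B_n$, and $|g^{-1}x|\le|x|+1-n+2j$ for $g\in E_j$. A geometric series is comparable to its first term, so
\[
k_t(g^{-1}x)\ge c_3\,k_t(x)\sum_{j=\rho}^ne^{t(n-2j)}\one_{E_j}(g),
\]
where $c_3>0$ depends only on $\gd$. Sum over $g$ and use $|B_j|\ge e^{\gd j}/|B_{4\rho}|$. We get $\one_{B_n}*k_t\ge c_2\Xi_t(n)k_t$ outside $B_n$, with $c_2$ independent of $t$ and $n$.

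Put $V_N=\|\pi(k_t\one_{B_N})\|$. Monotonicity gives
\[
c_2\Xi_t(n)\,(V_N-|B_n|)\le M_nV_{N+n}.
\]
Also $e^{-tN}M_N\le V_N\le e^t\sum_{j\le N}e^{-tj}M_j$, so $\frac1N\log V_N\to\omega-t>0$. Hence $\liminf_NV_{N+n}/V_N\le e^{(\omega-t)n}$, and $M_n\ge c_2\Xi_t(n)e^{-(\omega-t)n}$. Let $t\uparrow\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Take for $X$ a Cayley graph with respect to a finite generating set, so that $\gd_\infty=0$. The lower bound follows from Theorem \ref{thm:main}, Lemma \ref{lem:lower} and \eqref{eq:vol}.

The upper bound is a Schur test with the Busemann cocycle, as in \cite{Nic24} and \cite{Bou}. In this proof, Gromov products refer to $d$ and are based at $e$. Fix $x\in\Ga$ and $0\le j\le l$, and consider the $g\in S_l$ with $l-j-1\le(g|x)\le l-j$. By hyperbolicity, the points at time $l-j$ on their paths are at bounded distance from one another. So there are $O(e^{\gd j})$ such $g$, by \eqref{eq:vol}. Each satisfies $k_t(g^{-1}x)\le e^{t(l-2j+1)}k_t(x)$. Summing over $j$ and over $l\le n$ gives
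\[
\one_{B_n}*k_t\le C\,\Xi_t(n)\,k_t\qquad(\gd/2\le t\le\gd+1).
\]
Since $\one_{\{e\}}\le k_t$, every $f$ with $|f|\le\one_{B_n}$ satisfies
\[
|(f^**f)^{*l}|\le(C\Xi_t(n))^{2l}k_t\qquad(l\ge1).
\]
If $t>\gd[\pi,v]$, then \eqref{eq:dense} and \eqref{eq:chh} give $\|\pi(f)\|\le C\Xi_t(n)$. Let $t\downarrow s$ and divide by \eqref{eq:vol}.
\end{proof}

\appendix
\section{Non-backtracking estimate}\label{app}

Let $\cA$ be a finite set with an involution $a\mapsto\bar a$, and with a relation such that $a\to b$ if and only if $\bar b\to\bar a$. Let $U_a$ be bounded operators on a complex Hilbert space with $U_{\bar a}=U_a^*$. Define
\[
\sC_k=\sum_{a^1\to\dots\to a^k}U_{a^1}\cdots U_{a^k},\qquad \sN_k=\sum_{a^1\not\to\dots\not\to a^k}U_{a^1}\cdots U_{a^k},
\]
with $\sC_0=\sN_0=1$ and $T=\sC_1=\sN_1$. Each $\sC_k$ is self-adjoint. The inversion formula in the proof below is classical: see the cluster method of Goulden and Jackson \cite{GJ} and the Ihara--Bass formula \cite{Bass}.

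\begin{lem}\label{lem:nb}
Assume that $\|\sC_k\|\le100^{1-k}\|T\|^k$ for all $k\ge2$. Then every dense subspace $\cD$ contains a vector $u$ with
\[
\limsup_k|\langle\sN_ku,u\rangle|^{1/k}\ge\|T\|/2.
\]
\end{lem}

\begin{proof}
We may normalise $\|T\|=1$. Fix $k\ge1$. For $0\le j<k$, let $G_j$ be the sum over words of length $k$ whose first $j$ junctions are in the relation and whose other junctions are not. Put $G_{-1}=G_k=0$. Then $\sC_j\sN_{k-j}=G_j+G_{j-1}$ for $0\le j\le k$, so $\sum_j(-1)^j\sC_j\sN_{k-j}=0$. Thus, for small $z$,
\[
\sum_k\sN_kz^k=\Phi(z)^{-1},\qquad\text{where }\Phi(z)=\sum_j(-z)^j\sC_j .
\]
The function $\Phi$ is holomorphic for $|z|<100$.

Let $|z|\le2$ be non-real and let $u$ be a unit vector. Then
\[
\operatorname{Im}\langle z^{-1}\Phi(z)u,u\rangle=\operatorname{Im}(z^{-1})+\sum_{j\ge2}(-1)^j\operatorname{Im}(z^{j-1})\langle\sC_ju,u\rangle .
\]
The first term has modulus at least $|\operatorname{Im}z|/4$. The sum has modulus at most
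\[
|\operatorname{Im}z|\sum_{j\ge2}(j-1)2^{j-2}100^{1-j}\le|\operatorname{Im}z|/8.
\]
So $\Phi(z)$ and its adjoint are bounded below. Hence $\Phi(z)$ is invertible, and $\|\Phi(z)^{-1}\|\le8/(|z||\operatorname{Im}z|)$.

Suppose that the conclusion fails. Then, for each $u\in\cD$, the series $F_u(z)=\sum_k\langle\sN_ku,u\rangle z^k$ has radius of convergence greater than $2$. By analytic continuation, $F_u(z)=\langle\Phi(z)^{-1}u,u\rangle$ for all non-real $z$ with $|z|\le2$. On the circle $|z|=2$ we have $|4-z^2|=4|\operatorname{Im}z|$. The maximum principle therefore gives
\[
|(4-z^2)F_u(z)|\le16\|u\|^2\qquad(|z|\le2).
\]
By density and polarisation, $\|\Phi(z)^{-1}\|$ is bounded over all non-real $z$ with $|z|\le7/4$. Passing to the limit, $\Phi(x)$ is invertible for every $x\in[-3/2,3/2]$.

These operators are self-adjoint, depend continuously on $x$, and satisfy $\Phi(0)=1$. So they are all positive. But $\Phi(\pm3/2)$ differs from $1\mp\frac32T$ by less than $0.03$ in norm, and one of $\pm1$ lies in the spectrum of $T$. This is a contradiction.
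\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. 3 (1992), 717--797.

\bibitem{Bou} K.~Boucher, \emph{Spectral gaps, critical exponents and representations of negatively curved groups}, arXiv:2401.16962.

\bibitem{Choi} I.~Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem{Coh} J.~M.~Cohen, \emph{Cogrowth and amenability of discrete groups}, J. Funct. Anal. 48 (1982), 301--309.

\bibitem{CDS} R.~Coulon, F.~Dal'Bo and A.~Sambusetti, \emph{Growth gap in hyperbolic groups and amenability}, Geom. Funct. Anal. 28 (2018), 1260--1320.

\bibitem{CDST} R.~Coulon, R.~Dougall, B.~Schapira and S.~Tapie, \emph{Twisted Patterson--Sullivan measures and applications to amenability and coverings}, arXiv:1809.10881.

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

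\bibitem{DY} L.~Ding and W.~Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. (2) 20 (1979), 567--576.

\bibitem{Gri} R.~I.~Grigorchuk, \emph{Symmetrical random walks on discrete groups}, in: Multicomponent random systems, Dekker, 1980, 285--325.

\bibitem{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{Nic17} B.~Nica, \emph{On operator norms for hyperbolic groups}, arXiv:1509.08317.

\bibitem{Nic24} B.~Nica, \emph{Norms of spherical averaging operators for some geometric group actions}, arXiv:2405.08682.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

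\bibitem{Sch} E.~Schesler, \emph{The relative exponential growth rate of subgroups of acylindrically hyperbolic groups}, J. Group Theory 25 (2022), 293--326.

\bibitem{Sis} A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

\end{thebibliography}

\end{document}
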